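# A short proof of the dimension theorem for Gibbs measures of infinite entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez proved that a Gibbs measure of infinite entropy for a Gauss-like map, under regularity assumptions, has lower local dimension $0$ and upper local dimension equal to its decay ratio. His proof uses limit theorems for trimmed sums and a case analysis of how balls meet cylinders. We replace the first by a telescoping sum and the second by a count of grid intervals. The only theorems used are Birkhoff's ergodic theorem and the first Borel–Cantelli lemma. Several of the original hypotheses turn out to be unnecessary.

## 1. The theorem

### Setting

Let $1=c_1>c_2>\cdots\to0$. Put $I_k=[c_{k+1},c_k]$ and $r_k=|I_k|$. We consider maps $T:[0,1]\to[0,1]$ with the following properties.

* $T$ is a $C^2$ bijection from the interior of each $I_k$ onto $(0,1)$, of either orientation.
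* (Rényi's condition.) There is a constant $E$ such that $|T''(x)|\le E|T'(y)||T'(z)|$ whenever $x,y,z$ lie in the interior of the same $I_k$.
* (Polynomial decay.) The sequence $(r_k)$ is nonincreasing, and $\alpha=\sup\{u\ge 0: k^ur_k\text{ is bounded}\}$ satisfies $1<\alpha<\infty$.

This class contains the *Gauss-like maps* of [P]. For the Gauss map, $\alpha=2$.

Let $\phi_k:[0,1]\to I_k$ be the inverse branches of $T$. For a word $w=k_1\dots k_n$ of length $|w|=n\geq1$, put
$$\phi_w=\phi_{k_1}\circ\dots\circ\phi_{k_n},\qquad I_w=\phi_w([0,1]),\qquad r_w=r_{k_1}\cdots r_{k_n}.$$
The intervals $I_w$ with $|w|=n$ are the *cylinders of level $n$*. They have disjoint interiors and cover $[0,1]$ up to a countable set. Outside a countable set, every $x$ lies in exactly one cylinder $I_{w_n}$ of each level $n$. Here $w_n=a_1\dots a_n$, and the *digits* $a_j=a_j(x)$ are defined by $T^{j-1}x\in I_{a_j}$.

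As in [P], $\mu$ is an ergodic $T$-invariant probability measure, and $p_k=\mu(I_k)$. We use infinite entropy in the form $-\sum_k p_k\log p_k=\infty$. Such a measure is not carried by a periodic orbit, so it has no atoms, and we discard the countable set above.

The measure is *Gibbs* if there are a function $\psi$ (the potential minus its pressure) and constants $A,B>0$ such that
$$A\le \frac{\mu(I_w)}{\exp\sum_{j=0}^{|w|-1}\psi(T^jx)}\le B\qquad\text{for all }w\text{ and all }x\in I_w .$$
Its *decay ratio* is $s=\lim_k \log p_k/\log r_k$, when this limit exists. The local dimensions $\underline d(x)$ and $\overline d(x)$ are the lower and upper limits of $\log\mu(B(x,\rho))/\log\rho$ as $\rho\to0$. We take balls to be closed.

**Theorem.** *Let $T$ be as above, and let $\mu$ be a Gibbs measure of infinite entropy. The following hold for $\mu$-almost every $x$.*

**(a)** $\underline d(x)=0$.

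**(b)** $\overline d(x)\le 1/\alpha$.

**(c)** *If the decay ratio $s$ exists, then*
$$\overline d(x)=\lim_{n\to\infty}\frac{\log\mu(I_{w_n})}{\log|I_{w_n}|}=s=\frac1\alpha .$$

The Hausdorff and packing dimensions of $\mu$ are the essential suprema of $\underline d$ and $\overline d$ respectively [F]. So in case (c) we have $0=\dim_H\mu<s=\dim_P\mu$, and $\mu$ is not exact dimensional.

### Previous work

For the Gauss map, Kifer, Peres and Weiss [KPW] showed that Bernoulli measures of infinite entropy have Hausdorff dimension at most $1/2$. Fishman, Simmons and Urbański [FSU] constructed an invariant measure carried by the Liouville numbers, and hence of Hausdorff dimension $0$. The Hausdorff dimension of the set of points with infinite Lyapunov exponent was computed in [FLWW] and [IJ].

The main theorem of Pérez [P] states that $\underline d=0$ and $\overline d=s$ almost everywhere. It assumes that $s$ exists, and also that $r_{k+1}/r_k$ and $p_{k+1}/p_k$ are bounded away from $0$ and $\infty$. The other equalities in (c) are also in [P]. To my knowledge, the proof in Sections 3–6 of [P] is the only previous one.

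* For $\underline d=0$, it combines Aaronson's theorem on non-integrable ergodic sums [A] with the Aaronson–Nakada strong law for trimmed sums [AN]. The latter requires exponential continued-fraction mixing and the verification of a summability condition. The proof then needs asymptotics for the tails of $\sum p_k$ and $\sum r_k$.
* For $\overline d\le s$, it compares the sums of $p_k$ and of $r_k$ uniformly over blocks of consecutive indices. It then distinguishes cases according to how a ball meets the cylinders.

### What is new

The contribution is a short, self-contained proof that uses none of these ingredients.

1. We obtain the very large digits responsible for $\underline d=0$ from one telescoping inequality (Lemma 1). No trimmed sums, normalising sequences or mixing rates appear.
2. We bound $\overline d$ from above by counting the grid intervals that do not fit inside a cylinder (Lemma 2). This step does not use the Gibbs property.
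3. In both steps, the required lower bounds on the mass of balls come directly from Borel–Cantelli. No tail or block sum of the $p_k$ is estimated.

The statement is also stronger than that of [P]. The conditions on $r_{k+1}/r_k$ and $p_{k+1}/p_k$ are dropped, and (a) and (b) do not need a decay ratio.

For independent variables, the statement of Lemma 1 goes back to Kesten [K], and the truncated mean used in its proof is a classical tool (see Erickson [E]). The deduction of (a) is modelled on the usual proof that the Liouville numbers have dimension zero. Lemma 2 adapts the classical relation between gap lengths and dimension [BT], which Iommi and Velozo [IV] studied for the first-level partition of such maps.

## 2. Five elementary facts

We write $\mathbb E$ for integration against $\mu$, and set
$$X_n=-\log r_{a_n}>0,\qquad S_n=X_1+\dots+X_n=-\log r_{w_n}.$$
Fix a constant $C\ge\max(1+E,\;B/A^2,\;B^2/A)$.

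**Distortion.** For $|w|=n$ and $x,y\in[0,1]$,
$$C^{-n}r_w|x-y|\le|\phi_w(x)-\phi_w(y)|\le C^nr_w|x-y|. \tag{1}$$
Indeed, the mean value theorem gives $z$ in the interior of $I_k$ with $|T'(z)|=1/r_k$. For $u,v$ in that interior, Rényi's condition gives
$$|T'(u)-T'(v)|\le r_kE|T'(v)||T'(z)|=E|T'(v)|.$$
Taking $v=z$, and then $u=z$, shows that $C^{-1}\le r_k|T'|\le C$ there. This is (1) for $n=1$, and the general case follows by composition.

**The law of the next digit.** For every word $w$ and digit $k$,
$$C^{-1}p_k\le\frac{\mu(I_{wk})}{\mu(I_w)}\le Cp_k. \tag{2}$$
To see this, take $x\in I_{wk}$. Apply the Gibbs inequality to $I_{wk}$ and $I_w$ at $x$, and to $I_k$ at $T^{|w|}x$. The exponentials cancel.

**Superlinear growth.** We have
$$\mathbb EX_1=\infty,\qquad S_n/n\to\infty\quad\text{almost everywhere}. \tag{3}$$
Since $p_k\log(r_k/p_k)\le r_k$, we get $-\sum p_k\log p_k\le 1+\mathbb EX_1$, which proves the first claim. Birkhoff's theorem gives $\liminf S_n/n\ge\mathbb E\min(X_1,m)$ almost everywhere for every $m\in\mathbb N$, which proves the second.

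**The convergence exponent.** We have
$$\inf\Big\{t>0:\sum_k r_k^t<\infty\Big\}=\frac1\alpha. \tag{4}$$
The series converges for $t>1/\alpha$, because $r_k=O(k^{-u})$ for every $u<\alpha$. Conversely, if it converges, then $kr_k^t\le\sum_jr_j^t<\infty$ by monotonicity, so $1/t\le\alpha$.

**Light sets can be ignored.** Let $(U_i)$ be a countable family of Borel sets, with weights $m_i>0$ such that $\sum m_i<\infty$. Then, for almost every $x$,
$$\mu(U_i)\ge m_i\quad\text{for all but finitely many of the }i\text{ with }x\in U_i. \tag{5}$$
This is the Borel–Cantelli lemma, applied to those $U_i$ with $\mu(U_i)<m_i$.

## 3. The lower local dimension

**Lemma 1.** *Let $M\ge1$. Almost everywhere, the event $G_n=\{X_{n+1}>MS_n\}$ occurs for infinitely many $n$.*

*Proof.* For $y>0$, put
$$F(y)=\mu(X_1>y),\qquad L(y)=\mathbb E\min(X_1,y)=\int_0^yF(u)\,du.$$
By (3), $V_n=\log L(MS_n)$ increases to $\infty$ almost everywhere. Since $F$ is nonincreasing and $\log(1+u)\le u$,
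$$0\le V_{n+1}-V_n\le MX_{n+1}\frac{F(MS_n)}{L(MS_n)}.$$
Let $\mathbb E_n$ denote conditional expectation given $a_1,\dots,a_n$. These digits determine $S_n$. By (2), the conditional law of $X_{n+1}$ is within a factor $C$ of the law of $X_1$. Hence
$$\mathbb E_n[X_{n+1}\mathbf 1_{G_n^c}]\le C\,L(MS_n),\qquad F(MS_n)\le C\,\mathbb E_n[\mathbf 1_{G_n}].$$
Combining the last two displays gives
$$\mathbb E_n\big[(V_{n+1}-V_n)\mathbf 1_{G_n^c}\big]\le C^2M\,\mathbb E_n[\mathbf 1_{G_n}]. \tag{6}$$

Fix $N\geq1$. For $n\ge N$, let $H_n$ be the event that no $G_j$ with $N\le j<n$ occurs, and let $H=\bigcap_{n\ge N}H_n$. The event $H_n$ is determined by $a_1,\dots,a_n$, and $H_{n+1}=H_n\setminus G_n$. Integrating (6) over $H_n$ therefore gives
$$\int_H(V_{n+1}-V_n)\,d\mu\le\int_{H_{n+1}}(V_{n+1}-V_n)\,d\mu\le C^2M\big(\mu(H_n)-\mu(H_{n+1})\big).$$
Both ends telescope, so $\int_H(V_n-V_N)\,d\mu\le C^2M$ for all $n\ge N$. Since $V_n\uparrow\infty$, this forces $\mu(H)=0$. As $N$ was arbitrary, the lemma follows. ∎

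**Proof of (a).** Fix $t\in(1/\alpha,1)$, so that $Z=\sum_kr_k^t$ is finite by (4). Fix $M\in\mathbb N$. For each word $w$, let
$$U_w=\phi_w\Big(\bigcup_{k:\ r_k<r_w^M}I_k\Big).$$
The union is an interval, because $(r_k)$ is nonincreasing. Its length is at most $Zr_w^{M(1-t)}$, because each of its members has length $r_k\le r_k^t\,r_w^{M(1-t)}$. So by (1),
$$|U_w|\le \big(ZC^{|w|}r_w\big)\,r_w^{M(1-t)}.$$
Give $U_w$ the weight $r_w^2$. These weights are summable, since $\sum_wr_w^2=\sum_{n\ge1}\big(\sum_kr_k^2\big)^n$ and $\sum_k r_k^2<1$.

By Lemma 1, almost every $x$ lies in $U_{w_n}$ for infinitely many $n$. For all large such $n$, we have $\mu(U_{w_n})\ge r_{w_n}^2$ by (5), and $ZC^nr_{w_n}\le1$ by (3). Therefore
$$\mu\big(B(x,r_{w_n}^{M(1-t)})\big)\ge r_{w_n}^2\quad\text{for infinitely many }n.$$
Thus $0\le\underline d(x)\le \frac{2}{M(1-t)}$ almost everywhere. Let $M\to\infty$. ∎

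## 4. The upper local dimension

Again fix $t\in(1/\alpha,1)$ and put $Z=\sum_k r_k^t$. Fix an integer $b\ge2$. An *$n$-cell* is an interval $[jb^{-n},(j+1)b^{-n}]$ with $j\in\{0,\dots,b^n-1\}$. Call an $n$-cell *cut* if it is not contained in any cylinder of level $n$.

**Lemma 2.** *There are at most $2(CZb^t)^n$ cut $n$-cells.*

*Proof.* Let $|w|=n$. A cut $n$-cell that overlaps $I_w$ in positive length has an endpoint of $I_w$ in its interior, so there are at most two such cells. The cut $n$-cells therefore occupy a part of $I_w$ of length at most $\min(2b^{-n},|I_w|)$.

Sum over $w$ and divide by the cell length $b^{-n}$. The number of cut $n$-cells is at most
$$\sum_{|w|=n}\min(2,b^n|I_w|)\le2b^{nt}\sum_{|w|=n}|I_w|^t\le2(CZb^t)^n.$$
Here we used $\min(2,y)\le 2y^t$, and then $|I_w|^t\le C^nr_w^t$, which follows from (1). ∎

**Proof of (b).** Give each cut $n$-cell the weight $(2CZb^t)^{-n}$. By Lemma 2, the total weight over all $n$ is finite.

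For almost every $x$, (1) and (3) give $|I_{w_n}|\le C^ne^{-S_n}<b^{-n}$ for all large $n$. An $n$-cell containing $x$ is then cut, because the only cylinder of level $n$ containing $x$ is too short to contain it. By (5),
$$\mu\big(B(x,b^{-n})\big)\ge(2CZb^t)^{-n}\quad\text{for all large }n.$$
For such $n$ and $b^{-n}\le\rho<b^{-(n-1)}$, it follows that
$$\frac{\log\mu(B(x,\rho))}{\log\rho}\le\frac n{n-1}\Big(t+\frac{\log(2CZ)}{\log b}\Big).$$
Hence $\overline d(x)\le t+\log(2CZ)/\log b$ almost everywhere. Let $b\to\infty$, and then let $t\downarrow1/\alpha$ along a sequence. ∎

**Proof of (c).** Given $\varepsilon>0$, there is $K$ such that $|\log p_k-s\log r_k|\le\varepsilon|\log r_k|+K$ for all $k$. By (2), $\mu(I_{w_n})$ is within a factor $C^n$ of $p_{a_1}\cdots p_{a_n}$. Together with (1), this gives
$$\big|\log\mu(I_{w_n})+sS_n\big|\le\varepsilon S_n+n(K+\log C),\qquad \big|\log|I_{w_n}|+S_n\big|\le n\log C.$$
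Since $\varepsilon$ is arbitrary, (3) implies that almost everywhere
$$\frac{-\log\mu(I_{w_n})}{S_n}\to s,\qquad \frac{-\log|I_{w_n}|}{S_n}\to1. \tag{7}$$
So the limit in (c) exists and equals $s$.

Let $\delta>0$ be the distance from $I_2$ to $\{0,1\}$, and put $\rho_n=\delta C^{-n}e^{-S_n}$. Since $p_2>0$, Birkhoff's theorem shows that almost every $x$ has $T^nx\in I_2$ for infinitely many $n$. For these $n$, (1) shows that $x=\phi_{w_n}(T^nx)$ is at distance at least $\rho_n$ from both endpoints of $I_{w_n}$. Hence $B(x,\rho_n)\subset I_{w_n}$. As $-\log\rho_n/S_n\to1$, (7) gives $\overline d(x)\ge s$.

Finally, if $u>s$, then $r_k^u\le p_k$ for all large $k$, so $\sum r_k^u<\infty$. By (4), $1/\alpha\le s$. With (b), we conclude that
$$s\le\overline d(x)\le1/\alpha\le s\quad\text{almost everywhere}.$$
This completes the proof of the theorem. ∎

## 5. Remarks on the hypotheses

1. The proof of (b) does not use (2). Hence $\overline d\le1/\alpha$ almost everywhere for every ergodic measure of infinite entropy, Gibbs or not. For the Gauss map, all such measures have packing dimension at most $1/2$.

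2. The proof of (7) uses only (1)–(3), which need neither monotonicity nor polynomial decay of $(r_k)$. It therefore also proves the theorem of [P] on symbolic dimension for general expanding Markov–Rényi maps.
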